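\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A deformation proof of local solvability and stability\\[0.2cm]
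for the higher-order inverse spectral problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give a short proof of Bondarenko's theorem on local solvability and
stability of the inverse problem by eigenvalues and weight numbers, for differential
operators of any order $n\ge2$ with complex distribution coefficients. We join the model
data to the perturbed data by a segment and let the coefficients follow it. They obey an
ordinary differential equation in a Hilbert space, whose right-hand side is an explicit
series of products of Weyl solutions. One linear estimate for this series and Picard's
theorem give both existence and stability. The main equation of the method of spectral
mappings is not used.

\section{Introduction}

For $n\ge2$, consider the equation
\begin{equation}\label{eqv}
L_py:=y^{(n)}+\sum_{s=0}^{n-2}p_s(x)y^{(s)}=\la y,\qquad x\in(0,1),
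\end{equation}
with complex coefficients
$$
p=(p_s)_{s=0}^{n-2}\in\HH:=\bigoplus_{s=0}^{n-2}W_2^{s-1}[0,1].
$$
Here $W_2^{-1}[0,1]$ consists of the distributional derivatives of functions
$f\in L_2[0,1]$, and $\|f'\|_{W_2^{-1}}=\inf_{c\in\mathbb C}\|f+c\|_{L_2}$. For
$k=\overline{1,n-1}$, let $\LL_k$ be the problem for \eqref{eqv} with the conditions
\begin{equation}\label{bc}
y^{(a)}(0)=0,\quad a=\overline{0,k-1},\qquad y^{(a)}(1)=0,\quad a=\overline{0,n-k-1}.
\end{equation}
The inverse problem asks for $p$, given the eigenvalues $\la_{l,k}$ and the weight numbers
$\be_{l,k}$ of these problems. Bondarenko \cite{B-loc} proved that it is locally solvable
and stable. Our aim is a simpler proof of her theorem.

\subsection{Historical background}

For $n=2$, the problem goes back to Gelfand and Levitan \cite{GL}, and real potentials of
class $W_2^{-1}$ were treated by Hryniv and Mykytyuk \cite{HM}. For higher orders and
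regular coefficients, the theory is due to Leibenzon \cite{Leib66,Leib72} and Yurko
\cite{Yur}. Yurko's method of spectral mappings reduces the problem to a linear
\emph{main equation} in a space of sequences. Using the regularization of Mirzoev and
Shkalikov \cite{MS}, Bondarenko extended this method to distribution coefficients
\cite{B-21,B-rec,B-reg}.

The proof in \cite{B-loc} solves the main equation and estimates the derivatives of its
solution. It then derives nonlinear reconstruction formulas and proves their convergence.
Finally, it identifies the spectral data of the result by approximation with truncated
data. The later papers \cite{B-nsc,B-uni} obtain nonlocal results on solvability and
uniform stability, again through the main equation.

There is another tradition for $n=2$. P\"oschel and Trubowitz \cite{PT} change spectral
coordinates by the flows of vector fields made of products of solutions. Related analytic
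methods were applied to fourth-order isospectral sets in \cite{CPS}, and to a third-order
three-point problem with small coefficients in \cite{BK}. Our proof belongs to this
tradition.

\subsection{Main results}

\begin{df}[\cite{B-loc}]
The class $W$ consists of those $p\in\HH$ for which every $\LL_k$ has only simple
eigenvalues, and $\LL_k$, $\LL_{k+1}$ have no common eigenvalue for $k=\overline{1,n-2}$.
\end{df}

For $p\in W$, the weight number $\be_{l,k}$ is the residue at $\la_{l,k}$ of the Weyl
function $M_k$ defined in Section~\ref{sec:prelim}. The sequence
$\{\la_{l,k},\be_{l,k}\}_{l\ge1,\,k=\overline{1,n-1}}$ is called the \emph{spectral data}
of $p$. Besides textbook analysis, we quote only the following facts about the direct
problem. They are also the starting point of \cite{B-loc}, and the first of them fixes the
numbering of the eigenvalues.

\begin{prop}[{\cite[Theorems 1.1 and 6.2]{B-as}}]\label{prop:as}
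For $p\in\HH$, the eigenvalues of $\LL_k$, counted with multiplicities, can be numbered so
that
\begin{equation}\label{as}
\la_{l,k}=(-1)^{n-k}\bigl(\al_k(l+\theta_k+\varkappa_{l,k})\bigr)^n,\quad l\ge1,\qquad
\al_k:=\frac{\pi}{\sin(\pi k/n)},
\end{equation}
where $\{\varkappa_{l,k}\}\in l_2$ and $\theta_k$ does not depend on $p$. For $p\in W$, we
have $\be_{l,k}=O(l^n)$.
\end{prop}

A tilde marks objects related to $\tilde p$. We prove the main theorem of \cite{B-loc} in
full, for all $n\ge2$.

\begin{thm}\label{thm:loc}
For every $\tilde p\in W$, there are $\de>0$ and $C>0$ with the following property. If
complex numbers $\{\la_{l,k},\be_{l,k}\}_{l\ge1,\,k=\overline{1,n-1}}$ satisfy
$$
\Omega:=\Biggl(\sum_{l=1}^\infty\biggl(\sum_{k=1}^{n-1}
\bigl(l^{-1}|\la_{l,k}-\tilde\la_{l,k}|+l^{-2}|\be_{l,k}-\tilde\be_{l,k}|\bigr)
\biggr)^2\Biggr)^{1/2}\le\de,
$$
then they are the spectral data of exactly one $p\in W$, and
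$$
\|p_s-\tilde p_s\|_{W_2^{s-1}[0,1]}\le C\Omega,\qquad s=\overline{0,n-2}.
$$
\end{thm}

For $p$ near $\tilde p$ and each $(l,k)$, we write down directions in $\HH$ that move
$\la_{l,k}$ and $\be_{l,k}$ at prescribed rates and leave the other data fixed. The sum of
these directions is a bounded holomorphic vector field. Its trajectory from $\tilde p$
arrives at the required $p$ at time one.

The ingredients have known origins. The use of flows is taken from \cite{PT}. Our
directions come from the commutator $[\vv\,\partial^{-1}\eta,L_p]$, which is known in
soliton theory as a squared eigenfunction symmetry (see, e.g., \cite{Oev}). They are also
the linear part of the reconstruction formulas of \cite{B-loc}, where the total-derivative
structure in \eqref{Vs} below was observed. The kernel $w$ in Lemma~\ref{lem:var} and the
uniqueness argument come from the method of spectral mappings \cite{Yur,B-rec}.
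Lemmas~\ref{lem:Phi} and~\ref{lem:bessel} are versions, uniform in $p$, of estimates from
\cite{SS,B-21,B-rec}, and we prove them directly. Our contribution is to combine these
ingredients into a flow that solves the problem for every $n$.

Section~\ref{sec:prelim} introduces and estimates the Weyl solutions.
Section~\ref{sec:sd} describes the spectral data near $\tilde p$. The directions are
constructed in Section~\ref{sec:var} and summed in Section~\ref{sec:conv}.
Theorem~\ref{thm:loc} is proved in Section~\ref{sec:solve}, and Section~\ref{sec:concl}
compares the proof with the original one.

\section{Preliminaries}\label{sec:prelim}

We write $L=L_p$, $p_n=1$, $p_{n-1}=0$. The letter $C$ stands for positive constants that
may depend on $n$ and $\tilde p$, but not on $x$, $l$, the spectral parameter, or the
point $p$ near $\tilde p$. For holomorphic maps of Banach spaces, see
\cite[Appendix~A]{PT}.

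Let $\sigma$ be the antiderivative of $p_0$ with mean zero. For $y\in W_2^{n-1}[0,1]$, the
distribution $Ly\in W_2^{-1}[0,1]$ is well defined, and \eqref{eqv} is understood in this
sense. Define the quasi-derivatives $y^{[a]}:=y^{(a)}$ for $a\le n-2$ and
$y^{[n-1]}:=y^{(n-1)}+\sigma y$. Then
\begin{equation}\label{sys}
(y^{[n-2]})'=y^{[n-1]}-\sigma y,\qquad
(y^{[n-1]})'=Ly+\sigma y'-\sum_{s=1}^{n-2}p_sy^{(s)}.
\end{equation}
So the quasi-derivatives are absolutely continuous whenever $Ly\in L_2$. We say that $y$
\emph{vanishes to order $m$} at a point if $y^{[a]}=0$ there for all $a<m$.

By \eqref{sys}, equation \eqref{eqv} is a first-order system for $(y^{[a]})_{a=0}^{n-1}$
with an integrable matrix of trace zero. Picard iteration shows that solutions with fixed
initial values are entire in $(\la,p)$, with values in $W_2^{n-1}$ and with
quasi-derivatives in $C[0,1]$. Scaling $y^{[a]}$ by $|\la|^{a/n}$ and applying Gronwall's
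inequality, we see that their order in $\la$ is at most $1/n$.

Let $\LL_0$ and $\LL_n$ be the homogeneous Cauchy problems at $1$ and at $0$; they have no
eigenvalues. If $\la$ is not an eigenvalue of $\LL_j$, $j=\overline{1,n}$, the
\emph{Weyl solution} $\Phi_j(x,\la)$ is the solution of \eqref{eqv} that vanishes to order
$j-1$ at $0$ and to order $n-j$ at $1$, with $\Phi_j^{[j-1]}(0,\la)=1$. By Cramer's rule,
$\Phi_j$ is a quotient of entire functions of $(\la,p)$. The denominator is the
characteristic determinant of $\LL_j$, whose zeros are the eigenvalues with their
multiplicities. The \emph{Weyl functions} are $M_j(\la):=\Phi_j^{[j]}(0,\la)$,
$j=\overline{1,n-1}$.

The formal adjoint $L^\star z:=\sum_{\nu=0}^n(-1)^\nu(p_\nu z)^{(\nu)}$ equals
$(-1)^nL_{p^\star}z$, where
$$
p^\star_s=\sum_{\nu=s}^{n-2}(-1)^{n-\nu}\binom\nu s p_\nu^{(\nu-s)}.
$$
Thus $p\mapsto p^\star$ is a bounded linear map of $\HH$ into itself, and everything above
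applies to $L^\star$. The quasi-derivatives of $z$ are formed with the antiderivative
$\sigma^\star$ of $p_0^\star$. The Lagrange bracket
$$
\langle z,y\rangle:=\sum_{\nu=1}^n\sum_{i=0}^{\nu-1}(-1)^i(p_\nu z)^{(i)}y^{(\nu-1-i)}
$$
satisfies $\langle z,y\rangle'=zLy-yL^\star z$. In terms of quasi-derivatives, it equals
$\sum_{a+b=n-1}(-1)^bz^{[b]}y^{[a]}$ plus terms $z^{(b)}y^{(a)}$, $a+b\le n-2$, with
continuous coefficients. The only coefficient in doubt is that of $zy$. It equals
$-\sigma+(-1)^n\sigma^\star-\sum_{\nu=1}^{n-2}(-1)^\nu p_\nu^{(\nu-1)}$, which has zero
derivative. Hence, at a point where $y$ and $z$ vanish to orders $a$ and $b$,
\begin{equation}\label{br}
\langle z,y\rangle=0\ \text{ if }a+b\ge n,\qquad
\langle z,y\rangle=(-1)^bz^{[b]}y^{[a]}\ \text{ if }a+b=n-1.
\end{equation}

In particular, the bracket is a nondegenerate pairing, independent of $x$, between the
solutions of $Ly=\la y$ and of $L^\star z=\la z$. The annihilator of the solutions $y$
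vanishing to order $m$ at a point consists of the solutions $z$ vanishing to order $n-m$
there. Two subspaces of complementary dimensions meet nontrivially if and only if their
annihilators do. Therefore, for $k=\overline{0,n}$:
\begin{itemize}
\item[(D)] $\la$ is an eigenvalue of $\LL_k$ if and only if $L^\star z=\la z$ has a nonzero
solution vanishing to order $n-k$ at $0$ and to order $k$ at $1$.
\end{itemize}

\begin{lem}\label{lem:Phi}
Let $\om_1,\dots,\om_n$ be the $n$-th roots of a number of modulus one, with
$\re\om_1\le\dots\le\re\om_n$. Suppose that $j=n$ or $\re\om_j<\re\om_{j+1}$. For any
$\tilde p\in\HH$ and $A>0$, there are $r,\rho_0,C>0$ such that, if $\|p-\tilde p\|<r$,
$\re\rho\ge\rho_0$ and $|\im\rho|\le A$, then $\la=(\rho\om_1)^n$ is not an eigenvalue of
$\LL_j$, and
$$
|\Phi_j^{[a]}(x,\la)|\le C|\rho|^{a+1-j}|e^{\rho\om_jx}|,\qquad
a=\overline{0,n-1},\quad x\in[0,1].
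$$
\end{lem}

\begin{proof}
Take a smooth $\tau$ with $\|\tilde\sigma-\tau\|_{L_2}<r$ and put $\sigma_0:=\sigma-\tau$,
so that $\|\sigma_0\|_{L_2}<2r$. For a solution $y$, let $y_a:=y^{(a)}$ for $a\le n-2$ and
$y_{n-1}:=y^{[n-1]}-\tau y$. These functions satisfy \eqref{sys} with $\sigma_0$ in place
of $\sigma$ and with the extra term $-\tau'y$ in the second equation. The substitution
\begin{equation}\label{sub}
y_a=\rho^{a+1-j}e^{\rho\om_jx}\sum_{i=1}^n\om_i^aZ_i,\qquad a=\overline{0,n-1},
\end{equation}
gives
\begin{equation}\label{Z}
Z_i'=\rho(\om_i-\om_j)Z_i+(QZ)_i,\qquad Q=\sigma_0Q_0+\rho^{-1}Q_1(x,\rho).
\end{equation}
Here $Q_0=0$ for $n\ge3$, and $Q_0=-\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$
for $n=2$. Also, $|Q_1(x,\rho)|\le h(x)$ for $|\rho|\ge1$, where $\|h\|_{L_1}$ is bounded
uniformly in $p$. Put $x_i:=0$ for $i\le j$ and $x_i:=1$ for $i>j$. Then
\begin{equation}\label{voc}
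Z_i(x)=Z_i(x_i)e^{\rho(\om_i-\om_j)(x-x_i)}+R_i(x),\qquad
R_i(x):=\int_{x_i}^xe^{\rho(\om_i-\om_j)(x-t)}(QZ)_i(t)\,dt,
\end{equation}
and all the exponentials in \eqref{voc} are bounded by $e^{2A}$.

Suppose that $y$ satisfies the boundary conditions of $\Phi_j$, but with
$y^{[j-1]}(0)=\ga$. Then
$$
\sum_i\om_i^aZ_i(0)=\ga\de_{a,j-1}\quad(a<j),\qquad \sum_i\om_i^aZ_i(1)=0\quad(a<n-j).
$$
Let $N:=\max_{i,x}|Z_i(x)|$ and
$\kappa:=\|Q\|_{L_1}+\sum_{i>j}|e^{-\rho(\om_i-\om_j)}|$. In the next lines, $C_0$ denotes
constants depending only on $A$ and the roots. By \eqref{voc}, $|Z_i(0)|\le C_0\kappa N$
for $i>j$. The conditions at $0$ are a Vandermonde system for $Z_1(0),\dots,Z_j(0)$.
Together with \eqref{voc}, they give $|Z_i(x)|\le C_0(|\ga|+\kappa N)$ for $i\le j$. The
conditions at $1$ are a Vandermonde system for $Z_{j+1}(1),\dots,Z_n(1)$, and they give the
same bound for $i>j$. Thus $N\le C_0(|\ga|+\kappa N)$.

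Choose first $r$ small and then $\rho_0$ large, so that $C_0\kappa\le1/2$. Then
$N\le2C_0|\ga|$. The case $\ga=0$ shows that $\la$ is not an eigenvalue, and the case
$\ga=1$ gives the estimate.
\end{proof}

\section{Spectral data}\label{sec:sd}

For $k=\overline{1,n-1}$, put
$$
\vv_k(x,\mu):=\Phi_{k+1}(x,\mu;p),\qquad
\eta_k(x,\mu):=(-1)^{n-k}\Phi_{n-k+1}(x,(-1)^n\mu;p^\star).
$$
Then $L\vv_k=\mu\vv_k$ and $L^\star\eta_k=\mu\eta_k$. By (D), both functions are defined
and holomorphic in $(\mu,p)$ as long as $\mu$ is not an eigenvalue of $\LL_{k-1}$ or
$\LL_{k+1}$. We will often use the following orders of vanishing:
\begin{equation}\label{tab}
\begin{array}{c|ccc}
 & \Phi_j & \vv_k & \eta_k\\ \hline
x=0 & j-1 & k & n-k\\
x=1 & n-j & n-k-1 & k-1
\end{array}
\end{equation}
Put $d_k(\mu):=\eta_k^{(k-1)}(1,\mu)$. By \eqref{br},
\begin{equation}\label{ends}
\langle\eta_k(x,\mu),\Phi_k(x,\la)\rangle=
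\begin{cases}
1,&x=0,\\
(-1)^{k-1}d_k(\mu)\,\Phi_k^{[n-k]}(1,\la),&x=1.
\end{cases}
\end{equation}

\begin{lem}\label{lem:pole}
Suppose that $\la_0$ is not an eigenvalue of $\LL_{k\pm1}$. Then $\la_0$ is an eigenvalue
of $\LL_k$ if and only if $d_k(\la_0)=0$. In this case, $\vv_k(\cdot,\la_0)$ is an
eigenfunction, and $\Phi_k$ has a pole at $\la_0$ whose order equals that of the zero of
$d_k$. If this order is one and $\be:=\Res_{\la_0}M_k$, then
\begin{equation}\label{beta}
\Res_{\la_0}\Phi_k=\be\,\vv_k(\cdot,\la_0),\qquad
\be\,d_k'(\la_0)\,\vv_k^{[n-k]}(1,\la_0)=(-1)^{k-1}.
\end{equation}
\end{lem}

\begin{proof}
If $y$ is an eigenfunction of $\LL_k$, then $y-y^{[k]}(0)\vv_k$ satisfies the conditions of
$\LL_{k+1}$ and so is zero. Likewise, a solution $z$ as in (D) must be a multiple of
$\eta_k$. This proves the criterion and the claim about $\vv_k$.

For $\mu=\la$, the bracket \eqref{ends} is constant in $x$. Hence
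$d_k(\la)\Phi_k^{[n-k]}(1,\la)=(-1)^{k-1}$, and $\Phi_k$ has a pole at $\la_0$. Its leading
Laurent coefficient is an eigenfunction of $\LL_k$, so it is a nonzero multiple of
$\vv_k(\cdot,\la_0)$. Moreover, $\vv_k^{[n-k]}(1,\la_0)\ne0$, because $\la_0$ is not an
eigenvalue of $\LL_{k-1}$. So the two orders agree, and \eqref{beta} follows, since
$\vv_k^{[k]}(0,\la_0)=1$.
\end{proof}

From now on, $\tilde p\in W$ is fixed. Put
$$
B:=\{p\in\HH:\|p-\tilde p\|<r\},\qquad
D_{l,k}:=\{\mu:|\mu-\tilde\la_{l,k}|\le\eps l^{n-1}\},\qquad
\chi_k:=\pi\cot\frac{\pi k}n.
$$

\begin{lem}\label{lem:disc}
One can choose $\eps,r>0$ so that, for each $k$, the discs $D_{l,k}$, $l\ge1$, are pairwise
disjoint, and the following holds for all $p\in B$ and all $l,k$.
\begin{enumerate}
\item The problems $\LL_{k\pm1}$ have no eigenvalues in $D_{l,k}$. For $\mu\in D_{l,k}$ and
$a,b\le n-1$,
\begin{equation}\label{est}
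|\vv_k^{[a]}(x,\mu)|\le Cl^{a-k}e^{-\chi_klx},\qquad
|\eta_k^{[b]}(x,\mu)|\le Cl^{b+k-n}e^{\chi_klx}.
\end{equation}
\item The problem $\LL_k$ has exactly one eigenvalue $\la_{l,k}(p)$ in $D_{l,k}$, and
$|\la_{l,k}(p)-\tilde\la_{l,k}|<\eps l^{n-1}/2$. It is a simple pole of $M_k$ with a
residue $\be_{l,k}(p)\ne0$. Both $\la_{l,k}(p)$ and $\be_{l,k}(p)$ are holomorphic in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The discs are disjoint for small $\eps$, by \eqref{as} and the simplicity of the
eigenvalues.

1. The roots of $\om^n=(-1)^{n-k}$ are $-e^{\ii\pi m/n}$, where $-n<m\le n$ and $m-k$ is
even. Order them by their real parts. Then $m=\pm k$ gives $\om_k$ and $\om_{k+1}$, so
\begin{equation}\label{roots}
\re\om_{k-1}<\re\om_k=\re\om_{k+1}=-\cos\frac{\pi k}n<\re\om_{k+2}
\end{equation}
(terms with indices $0$ and $n+1$ are omitted). By \eqref{as}, every $\mu\in D_{l,k}$ has
the form $(-1)^{n-k}\rho^n$ with $\rho=\al_kl+O(1)$. Apply Lemma~\ref{lem:Phi} to $p$ with
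$j=k+1$, and to $p^\star$ with the roots $-\om_n,\dots,-\om_1$ and $j=n-k+1$. With (D),
this proves the claim for all $l\ge l_0$, where $l_0$ does not depend on $p$. For the
finitely many other $l$, it follows from $\tilde p\in W$ by continuity, after decreasing
$\eps$ and $r$.

2. By \eqref{est}, the holomorphic functions
$$
f_{l,k}(\zeta,p):=l^{n+1-2k}e^{-\chi_kl}\,d_k(\tilde\la_{l,k}+l^{n-1}\zeta;p),
\qquad |\zeta|\le\eps,\quad p\in B,
$$
are uniformly bounded. For $\tilde p$, the pole of $\Phi_k$ at $\tilde\la_{l,k}$ is simple.
So $f_{l,k}(0,\tilde p)=0$ and \eqref{beta} applies. Together with \eqref{est} and
$\tilde\be_{l,k}=O(l^n)$, it shows that $m_{l,k}:=\partial_\zeta f_{l,k}(0,\tilde p)$
satisfies $|m_{l,k}|\ge C^{-1}$. By the Schwarz lemma,
$$
|f_{l,k}(\zeta,p)-m_{l,k}\zeta|\le C\bigl(|\zeta|^2+\|p-\tilde p\|\bigr).
$$
Keeping this $C$, decrease first $\eps$ and then $r$ so that the right-hand side is less
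than $|m_{l,k}\zeta|$ for $\eps/2\le|\zeta|\le\eps$. By Rouch\'e's theorem, $f_{l,k}$ has
exactly one zero in $|\zeta|\le\eps$. This zero is simple and lies in $|\zeta|<\eps/2$. The
remaining claims follow from the implicit function theorem and Lemma~\ref{lem:pole}.
\end{proof}

\section{Deformation formulas}\label{sec:var}

For $\vv=\vv_k(\cdot,\mu)$ and $\eta=\eta_k(\cdot,\mu)$, define the differential expression
\begin{equation}\label{V}
V_k(\mu)y:=\vv\langle\eta,y\rangle-
\sum_{\nu=1}^np_\nu\sum_{i=1}^\nu\binom\nu i\vv^{(\nu-i)}(\eta y)^{(i-1)}.
\end{equation}
To see the structure of its part with $\nu=n$, replace differentiation of $\vv,\eta,y$ by
variables $t_1,t_2,t_3$. We get the homogeneous polynomial
$$
\frac{t_3^n-(-t_2)^n-(t_1+t_2+t_3)^n+t_1^n}{t_2+t_3}
$$
of degree $n-1$. It vanishes for $t_1+t_2=0$, so it is divisible by $t_1+t_2$. Hence
$V_k(\mu)y$ does not contain $y^{(n-1)}$. For $s=\overline{0,n-2}$, the coefficient of
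$y^{(s)}$ is a linear combination, with universal constants, of the functions
\begin{equation}\label{Vs}
\begin{array}{ll}
(\vv^{(a)}\eta^{(b)})',& a+b=n-2-s,\\[1mm]
p_\nu^{(m)}\vv^{(a)}\eta^{(b)},\quad& m+a+b=\nu-1-s,\quad \nu\le n-2.
\end{array}
\end{equation}
They all belong to $W_2^s[0,1]$. We identify $V_k(\mu)$ with its vector of coefficients.
This is an element of $\HH$, holomorphic in $\mu\in D_{l,k}$ and $p\in B$.

\begin{example}
For $n=2$, we have $\eta=-\vv$ and $V_1y=2(\vv^2)'y$, which is the classical field from
\cite{PT} up to normalization. For $n=3$, we have
$V_ky=-3(\vv\eta)'y'-3(\vv'\eta)'y$.
\end{example}

Given complex numbers $u^0_{l,k}$ and $u^1_{l,k}$, define a functional acting on functions
of $\mu$ by
$$
\Lambda_{l,k}g:=u^0_{l,k}\,g(\la_{l,k}(p))+u^1_{l,k}\,\frac{dg}{d\mu}(\la_{l,k}(p)).
$$
The next lemma is the core of the proof. We write $\partial_H$ for the derivative with
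respect to $p$ in the direction $H$.

\begin{lem}\label{lem:var}
Let $p\in B$ and $H:=\Lambda_{l,k}V_k\in\HH$. Then, for all $m\ge1$ and
$j=\overline{1,n-1}$,
$$
\partial_H\be_{m,j}(p)=\de_{m,l}\de_{j,k}\,u^0_{l,k},\qquad
\be_{m,j}(p)\,\partial_H\la_{m,j}(p)=\de_{m,l}\de_{j,k}\,u^1_{l,k}.
$$
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_{l,k}$ and $\la_0=\la_{l,k}(p)$. Fix $\la\ne\la_0$ outside the
spectrum of $\LL_j$, and let $y:=\Phi_j(\cdot,\la)$. For $\mu$ near $\la_0$, put
$$
w:=\frac{\langle\eta,y\rangle}{\la-\mu},\qquad v:=\Lambda(\vv w).
$$
Then $w'=\eta y$, so $w\in W_2^n[0,1]$. By the Leibniz rule, \eqref{V} says precisely that
$(L-\la)(\vv w)=-V_k(\mu)y$. Therefore
\begin{equation}\label{veq}
(L-\la)v=-\sum_{s=0}^{n-2}H_sy^{(s)}.
\end{equation}
We claim that $v$ satisfies the boundary conditions of $\LL_j$, and that
\begin{equation}\label{v0}
v^{[j]}(0)=\de_{j,k}\,\Lambda\frac1{\la-\mu}
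=\de_{j,k}\biggl(\frac{u^0_{l,k}}{\la-\la_0}+\frac{u^1_{l,k}}{(\la-\la_0)^2}\biggr).
\end{equation}
We use \eqref{tab} and two observations. First, $v$ vanishes at each endpoint to the order
listed for $\vv$. Second, suppose that the orders of $\eta$ and $y$ at an endpoint add up
to at least $n$. Then $w=w'=\dots=w^{(n-1)}=0$ there, by \eqref{br} and $w'=\eta y$, so $v$
vanishes there to order $n$.
\begin{itemize}
\item If $j>k$, then $v$ vanishes to order $n\ge j+1$ at $0$ and to order $n-k-1\ge n-j$
at $1$.
\item If $j<k$, then $v$ vanishes to order $k\ge j+1$ at $0$ and to order $n$ at $1$.
\item If $j=k$, then $v$ vanishes to order $k$ at $0$, and \eqref{v0} follows from
\eqref{ends}. At $1$, it vanishes to order $n-k-1$, and \eqref{ends} gives
$$
v^{(n-k-1)}(1)=(-1)^{k-1}y^{[n-k]}(1)\,
\Lambda\frac{\vv_k^{(n-k-1)}(1,\mu)\,d_k(\mu)}{\la-\mu}.
$$
By Lemma~\ref{lem:pole}, both factors in the numerator vanish at $\mu=\la_0$. Since
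$\Lambda$ annihilates functions with a double zero there, $v^{(n-k-1)}(1)=0$.
\end{itemize}
This proves the claim.

Differentiating the boundary value problem for $\Phi_j$, we see that $\partial_H\Phi_j$
also satisfies \eqref{veq} and the boundary conditions of $\LL_j$. Hence
$\partial_H\Phi_j=v$. So $\partial_HM_j(\la)$ equals \eqref{v0}, up to a term independent
of $\la$. (This term is $(\partial_H\sigma)(0)\,y(0)$ for $j=n-1$, and it can be nonzero
only for $n=2$. Note that $\partial_H\sigma$ is continuous, since $H_0\in L_2$.) By
continuity, this holds for all $\la$ outside the spectrum of $\LL_j$. It remains to apply
$\partial_H$ to the identities
$$
\be_{m,j}(p)=\frac1{2\pi\ii}\oint_{\partial D_{m,j}}M_j(\la)\,d\la,\qquad
\be_{m,j}(p)\la_{m,j}(p)=\frac1{2\pi\ii}\oint_{\partial D_{m,j}}\la M_j(\la)\,d\la.
\qedhere
$$
\end{proof}

\section{Convergence of the series}\label{sec:conv}

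We need a classical inequality. If $\ga\ne0$, $\re\ga\le0$ and $|z_l-\ga l|\le A$, then
\begin{equation}\label{exp}
\Bigl\|\sum_{l\ge1}c_le^{z_lx}\Bigr\|_{L_2[0,1]}\le C(\ga,A)\,\|\{c_l\}\|_{l_2}.
\end{equation}
Indeed, expanding $e^{(z_l-\ga l)x}$ in its Taylor series reduces \eqref{exp} to the case
$z_l=\ga l$, at the cost of a factor $e^A$. For $\re\ga=0$, this case follows from
Parseval's identity. For $\re\ga<0$, the scalar product of the $l$-th and $m$-th
exponentials is $O(1/(l+m))$, and Hilbert's inequality applies.

\begin{lem}\label{lem:bessel}
Let $p\in B$, $a+b\le n-2$, and let $\mu_l\in D_{l,k}$ be arbitrary. Put
$g_l(x):=l^{n-a-b}\vv_k^{(a)}(x,\mu_l)\eta_k^{(b)}(x,\mu_l)$. Then, for all finite
sequences $\{c_l\}$,
$$
|g_l(x)|\le C,\qquad
\Bigl\|\sum_lc_lg_l'\Bigr\|_{W_2^{-1}}\le C\|\{c_l\}\|_{l_2},
$$
where $C$ does not depend on $p$ or $\{\mu_l\}$.
\end{lem}

\begin{proof}
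The first bound is \eqref{est}. It lets us discard the indices $l<l_0$. As in
Lemma~\ref{lem:disc}, write $\mu_l=(-1)^{n-k}\rho_l^n$ with $\rho_l=\al_kl+O(1)$, and
represent $\vv_k$ and $\eta_k$ by \eqref{sub} and \eqref{voc}. The functions $Z_i$ are
bounded. We first show that, in both representations,
\begin{equation}\label{rem}
\sum_{l\ge l_0}|R_i(x,\rho_l)|^2\le C,\qquad x\in[0,1].
\end{equation}
For $n\ge3$, this is immediate: $Q_0=0$, so $R_i=O(1/l)$.

For $n=2$, we have $\eta_1=-\vv_1$, $j=2$, $x_i=0$ and $\om_2-\om_1=\pm2\ii$. Put
$U_i:=e^{-\rho_l(\om_i-\om_2)x}Z_i$. Then $|R_i(x)|\le C|U_i(x)-U_i(0)|$, and \eqref{Z}
becomes
$$
U_i'=-\sigma_0e^{\pm2\ii\rho_lx}U_{3-i}+O(h(x)/l).
$$
In particular, $|U_i'|\le C(|\sigma_0|+h)$ for all $l$. Let
$G_l(t,x):=\int_t^x\sigma_0(\xi)e^{\pm2\ii\rho_l\xi}\,d\xi$. Integration by parts gives
$$
|U_i(x)-U_i(0)|\le C|G_l(0,x)|+C\int_0^x(|\sigma_0(t)|+h(t))\,|G_l(t,x)|\,dt+C/l.
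$$
The dual form of \eqref{exp} gives $\sum_l|G_l(t,x)|^2\le C$ for all $t$ and $x$. So
\eqref{rem} follows from Minkowski's inequality.

Now multiply the two representations. Their exponential prefactors combine to
$e^{\rho_l(\om_{k+1}-\om_k)x}$, which is bounded by \eqref{roots}. Thus
$$
g_l(x)=\sum_{i,m=1}^nA_{l,i,m}\,e^{\rho_l(\om_i-\om_m)x}+r_l(x),
$$
where every term of the sum is uniformly bounded on $[0,1]$, and
$\sum_l\|r_l\|_{L_2}^2\le C$ by \eqref{rem}. The terms with $i=m$ are constant in $x$ and
do not contribute to $g_l'$. The terms with $i\ne m$ are estimated by \eqref{exp}, after
replacing $x$ by $1-x$ if $\re(\om_i-\om_m)>0$. The remainders are estimated by the
Cauchy--Schwarz inequality.
\end{proof}

For a sequence $u=\{u^0_{l,k},u^1_{l,k}\}$, put
$$
[u]_{l,k}:=l^{-2}|u^0_{l,k}|+l^{-n-1}|u^1_{l,k}|,\qquad
\|u\|:=\Bigl(\sum_{l,k}[u]_{l,k}^2\Bigr)^{1/2}.
$$

\begin{lem}\label{lem:field}
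If $\|u\|<\infty$, then the series
$$
X(p)u:=\sum_{l=1}^\infty\sum_{k=1}^{n-1}\Lambda_{l,k}V_k
$$
converges in $\HH$ uniformly in $p\in B$. Its sum is linear in $u$, holomorphic in $p$, and
satisfies $\|X(p)u\|\le C\|u\|$.
\end{lem}

\begin{proof}
Each term is holomorphic in $p$. So it suffices to prove the bound for finite sequences
$u$, since this also bounds the tails. Put
$T_{a,b}:=\sum_{l,k}\Lambda_{l,k}(\vv_k^{(a)}\eta_k^{(b)})$. Parametrize $\partial D_{l,k}$
by $\mu_{l,k}(\theta)=\tilde\la_{l,k}+\eps l^{n-1}e^{\ii\theta}$. By Cauchy's formula and
part~2 of Lemma~\ref{lem:disc},
$$
\Lambda_{l,k}g=\int_0^{2\pi}e_{l,k}(\theta)\,g(\mu_{l,k}(\theta))\,d\theta,\qquad
|e_{l,k}(\theta)|\le C\bigl(|u^0_{l,k}|+l^{1-n}|u^1_{l,k}|\bigr)=Cl^2[u]_{l,k}.
$$
For each $\theta$ and $k$, apply Lemma~\ref{lem:bessel} with
$c_l=l^{a+b-n}e_{l,k}(\theta)$. We get
$$
\|T_{a,b}'\|_{W_2^{-1}}\le C\|u\|\quad(a+b=n-2),\qquad
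\max_x|T_{a,b}(x)|\le C\sum_{l,k}\frac{[u]_{l,k}}l\le C\|u\|\quad(a+b\le n-3).
$$
Next, $T_{a,b}'=T_{a+1,b}+T_{a,b+1}$. For $a+b=n-3$, the first bound shows that $T_{a,b}'$
differs from its mean value $T_{a,b}(1)-T_{a,b}(0)$ by at most $C\|u\|$ in $L_2$. The
second bound controls this mean value. Descending induction on $a+b$ now gives
$$
\|T_{a,b}\|_{W_2^{n-2-a-b}}\le C\|u\|,\qquad a+b\le n-3.
$$
By \eqref{Vs}, the $s$-th component of $X(p)u$ is a linear combination of two kinds of
terms. The terms $T_{a,b}'$ with $a+b=n-2-s$ are bounded by $C\|u\|$ in $W_2^{s-1}$. In the
terms $p_\nu^{(m)}T_{a,b}$, the first factor is bounded by $C$ in $W_2^s$ and the second by
$C\|u\|$ in $W_2^{s+1}$. This proves the lemma.
\end{proof}

\section{Solvability and stability}\label{sec:solve}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
\emph{Existence and stability.} Let $\Omega\le\de\le1$. For $t\in[0,1]$, put
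$\be^t_{l,k}:=\tilde\be_{l,k}+t(\be_{l,k}-\tilde\be_{l,k})$ and
$$
u^0_{l,k}(t):=\be_{l,k}-\tilde\be_{l,k},\qquad
u^1_{l,k}(t):=\be^t_{l,k}\,(\la_{l,k}-\tilde\la_{l,k}).
$$
Since $|\be^t_{l,k}|\le Cl^n$, we have $\|u(t)\|\le C\Omega$. Consider the Cauchy problem
\begin{equation}\label{ode}
\frac{dp}{dt}=X(p)u(t),\qquad p(0)=\tilde p.
\end{equation}
By Lemma~\ref{lem:field}, the right-hand side is affine in $t$, holomorphic in $p\in B$,
and bounded by $C\Omega$. By Cauchy's estimate, it is Lipschitz in $p$ on the ball
$\|p-\tilde p\|\le r/2$. Choose $\de$ with $C\de<r/2$. By Picard's theorem, \eqref{ode} has
a solution on $[0,1]$, and
$$
\|p(t)-\tilde p\|\le C\Omega.
$$

The differentials of $\la_{l,k}(p)$ and $\be_{l,k}(p)$ are continuous functionals on $\HH$.
So Lemma~\ref{lem:var} can be applied to the series $X(p)u$ term by term:
$$
\frac d{dt}\be_{l,k}(p(t))=\be_{l,k}-\tilde\be_{l,k},\qquad
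\be_{l,k}(p(t))\,\frac d{dt}\la_{l,k}(p(t))=\be^t_{l,k}\,(\la_{l,k}-\tilde\la_{l,k}).
$$
The first equation gives $\be_{l,k}(p(t))=\be^t_{l,k}$. This number is nonzero by
Lemma~\ref{lem:disc}, so it cancels in the second equation. Thus, for $p:=p(1)$,
$$
\la_{l,k}(p)=\la_{l,k},\qquad \be_{l,k}(p)=\be_{l,k}.
$$

The numbers $\la_{l,k}$, $l\ge1$, are distinct, and they satisfy \eqref{as} because
$\Omega<\infty$. Hence, for large $N$, the disc $|\la|<(\al_k(N+\re\theta_k+1/2))^n$
contains $N$ of them. By Proposition~\ref{prop:as}, this disc contains exactly $N$
eigenvalues of $\LL_k$, counted with multiplicities. So $\LL_k$ has no other eigenvalues,
and all its eigenvalues are simple. By part~1 of Lemma~\ref{lem:disc}, none of them is an
eigenvalue of $\LL_{k+1}$. Therefore $p\in W$, and $p$ has the prescribed spectral data.

\emph{Uniqueness.} This part is known \cite{B-reg}; we include the standard argument. Let
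$p,q\in W$ have the same spectral data. Let $\Phi=[\Phi_j^{[a]}]$ and $\Psi=[\Psi_j^{[a]}]$,
$a=\overline{0,n-1}$, $j=\overline{1,n}$, be their matrices of Weyl solutions. Both have
determinant $1$, since the system has trace zero. Put $P:=\Phi\Psi^{-1}$.

For every $k$ such that a given $\la_0$ equals some $\la_{l,k}$, subtract
$\be_{l,k}/(\la-\la_0)$ times column $k+1$ from column $k$, in both matrices. This changes
neither $P$ nor the determinants, and by \eqref{beta} it removes the poles at $\la_0$. So
$P$ is entire in $\la$. Its entries are quotients of entire functions of order at most
$1/2$, and so they have order at most $1/2$.

The roots of $\om^n=\ii$ have distinct real parts, and so do those of $\om^n=-\ii$. For
$\la=\pm\ii\rho^n$, $\rho\to+\infty$, Lemma~\ref{lem:Phi} therefore gives
$$
\Phi=\diag(\rho^a)\,U\,\diag(\rho^{1-j}e^{\rho\om_jx})
$$
with $U$ bounded. Since $\det U=1$, the inverse $U^{-1}$ is bounded too. The same holds for
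$\Psi$. Hence the top row of $P$ is $(O(1),O(\rho^{-1}),\dots,O(\rho^{1-n}))$ on the
imaginary axis. By the Phragm\'en--Lindel\"of and Liouville theorems, it equals
$(g(x),0,\dots,0)$. That is, $\Phi_j=g\Psi_j$ for all $j$.

At each point some $\Psi_j$ is nonzero, so $g\in W_2^{n-1}[0,1]$. Comparing Wronskians
gives $g^n=1$, and $g(0)=1$, so $g\equiv1$. Thus
$\sum_{s=0}^{n-2}(p_s-q_s)\Phi_j^{(s)}=0$ for all $j$. Dividing locally by a nonvanishing
$\Phi_j$ shows that $p_0-q_0$ is a function. Since $\Phi$ is invertible, $p=q$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved Theorem~\ref{thm:loc} by solving the Cauchy problem \eqref{ode}. The
argument is simpler than that of \cite{B-loc} in three respects.
\begin{enumerate}
\item There is no main equation, and so no need to study the smoothness of its solution.
\item Only the series $X(p)u$, which is linear in $u$, has to be estimated. Picard's
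theorem replaces the nonlinear reconstruction formulas.
\item The spectral data of the solution are found by integrating Lemma~\ref{lem:var}. No
approximation by operators with truncated data is required.
\end{enumerate}
The method is local. It does not reprove the nonlocal results of \cite{B-loc,B-nsc,B-uni};
for these, one would have to continue the solution of \eqref{ode} beyond the ball $B$.

\end{document}
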